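\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{{\rm Lip}_c^+}
\newcommand{\dt}{\text{\rm d}t}
\newcommand{\dr}{\text{\rm d}r}
\newcommand{\dx}{\text{\rm d}x}
\newcommand{\dy}{\text{\rm d}y}
\newcommand{\var}{{\rm Var\,}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Sobolev contractivity for maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the centered Hardy-Littlewood maximal operator $M$ decreases the $L^p$-norm of the gradient. In every dimension $d\geq 2$ we prove that $\|\nabla Mf\|_2^2\leq \big(1+\frac{1}{4(d^2-1)}\big)\|\nabla f\|_2^2$. No constant below $1$ is possible, so the best constant in Kinnunen's inequality for $p=2$ is $1+O(d^{-2})$. For $d \geq 2$ and every finite $p\neq 2$ we show that contractivity fails, both for $M$ and for the heat flow maximal operator. For the latter, this determines all the exponents and dimensions in which contractivity holds. On the line, we show that the conjectured inequality $\var(Mf)\leq \var(f)$ would imply contractivity for every $p$. We do not settle that conjecture, nor whether the best constant for $p=2$ and $d\geq2$ is exactly $1$.
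\end{abstract}

\section{Introduction}

This paper is about the principle that taking a maximal function should not increase the oscillation of a function. Its best known form is the conjecture that the centered Hardy-Littlewood maximal operator on the line diminishes the total variation. We do not prove this conjecture. We identify the only finite exponent at which the principle can hold in higher dimensions, and at that exponent we establish it up to an explicit factor which tends to $1$ with the dimension. We begin by reviewing what is known.

\subsection{Background} For $f\in L^1_{loc}(\R^d)$ and $r>0$, let $A_rf(x)$ be the average of $f$ over the ball $B_r(x)$. The centered Hardy-Littlewood maximal function and the heat flow maximal function are
$$Mf(x)=\sup_{r>0}A_r|f|(x)\ \ \ \text{and}\ \ \ Hf(x)=\sup_{t>0}e^{t\Delta}|f|(x).$$
Kinnunen \cite{Ki} showed that $|\nabla Mf|\leq M|\nabla f|$ a.e. for $f\in W^{1,p}(\R^d)$ and $p>1$. Hence
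\begin{equation}\label{Kin}
\|\nabla Mf\|_{L^p(\R^d)}\leq C\,\|\nabla f\|_{L^p(\R^d)},
\end{equation}
where $C$ is the norm of $M$ on $L^p(\R^d)$. That norm is bounded independently of $d$, by a theorem of Stein (see \cite{SS}), and equals $p/(p-1)$ when $d=1$, by a theorem of Madrid \cite{Ma}. The case $p=1$ of \eqref{Kin} was asked by Haj\l asz and Onninen \cite{HO}. It was proved by Kurka \cite{Ku} on the line, and very recently by OpenAI \cite{OA} in the plane and by Long \cite{Lo} in all dimensions. The endpoint continuity program of Carneiro, Madrid and Pierce \cite{CMP} has also seen much progress; see \cite{GR, GRK, Lo}.

\smallskip

Much less is known about the size of the constant in \eqref{Kin}. The inequality
\begin{equation}\label{Conj}
\var(Mf)\leq \var(f)
\end{equation}
on the line is recorded as an open problem in \cite{CMP}, and again in \cite{CW}. It is known for characteristic functions and some related classes \cite{BW, CW, HKS}. For the uncentered operator on the line, the analogue of \eqref{Conj} is due to Aldaz and P\'erez L\'azaro \cite{AP}, and the best constants for $1<p<\infty$ were found by Liao, Madrid and Palsson \cite{LMP}.

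\smallskip

Let us call an operator {\it contractive} for the exponent $p$ if it satisfies \eqref{Kin} with $C=1$. Both $M$ and $H$ are plainly contractive for $p=\infty$. Carneiro and Svaiter \cite{CS} proved that $H$ is contractive for every $p$ when $d=1$, and for $p=2$ in every dimension. Bortz, Egert and Saari \cite{BES} extended the energy inequality to more general gradient flows. These results rest on a subharmonicity property of the maximal function on the set where it detaches from $f$. The operator $M$ lacks this property, since $Mf$ can have strict local maxima on that set. To our knowledge, the best available constant in \eqref{Kin} for $p=2$ and $d\geq2$ has been the $L^2$-norm of $M$.

\smallskip

We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. The class of nonnegative, compactly supported Lipschitz functions is denoted by $\Lc(\R^d)$.

\subsection{The Dirichlet energy} For $f\in W^{1,2}(\R^d)$ we set
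$$\E(f)=\int_{\R^d}|\nabla f|^2\,\dx\ \ \ \text{and}\ \ \ \B(f)=2(d+1)\int_0^\infty\!\!\int_{\R^d}\big(\partial_rA_r|f|(x)\big)_+^2\,\dx\,\frac{\dr}{r}.$$
The quantity $\B(f)$ measures how far $|f|$ is from being superharmonic. Our main result is the following.

\begin{theorem}\label{Thm1}
Let $d\geq2$ and $f\in W^{1,2}(\R^d)$. Then
\begin{equation}\label{Main}
\E(Mf)+\B(f)\leq\left(1+\frac{1}{4(d^2-1)}\right)\E(f).
\end{equation}
The best constant $C_d$ in \eqref{Kin} for $p=2$ satisfies
\begin{equation}\label{Best}
1\leq C_d\leq\left(1+\frac{1}{4(d^2-1)}\right)^{1/2}.
\end{equation}
\end{theorem}

Thus $C_2<1.041$, $C_3<1.016$ and $C_{10}<1.002$. Moreover, $M$ decreases the energy of every $f$ for which $\B(f)\geq \E(f)/(4(d^2-1))$.

\smallskip

The proof does not use Kinnunen's pointwise inequality. We build $Mf$ by inserting the radii one at a time, from the largest to the smallest, and integrate by parts at each step. This bounds $\E(Mf)$ by a bilinear expression in the linear averages $A_r|f|$. Darboux's equation shows that this expression differs from $\E(f)$ by at most a small square function, which can be evaluated exactly. Integrating by parts against the increment of a maximal function is an idea from \cite{CS}, and the control of a supremum by square functions goes back to Stein \cite{St}. The same proof handles the spherical maximal function for $d\geq4$; see Section \ref{Sec_sphere}.

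\smallskip

Our argument does not remove the factor in \eqref{Main}.

\smallskip

\noindent{\bf Question A.} \emph{Is $C_d=1$ for every $d\geq2$?}

\subsection{Other exponents} Since $H$ is contractive for $p=2$ and $p=\infty$, one might expect the same for the exponents in between. This is false, and the choice $p=2$ in Theorem \ref{Thm1} is forced.

\begin{theorem}\label{Thm2}
Let $d\geq2$, let $1\leq p<\infty$ with $p\neq2$, and let $\M$ be either $M$ or $H$. There exists $f\in\Lc(\R^d)$ such that
$$\|\nabla\M f\|_{L^p(\R^d)}>\|\nabla f\|_{L^p(\R^d)}.$$
\end{theorem}

Together with \cite{CS}, this shows that $H$ is contractive if and only if $d=1$ or $p\in\{2,\infty\}$. The case $p=1$ is elementary and is included for completeness. For $M$, the stronger fact that the constant grows at least like $\sqrt d\log d$ when $p=1$ is due to Carneiro and Weigt \cite{CW}.

\subsection{The variation on the line} In dimension one the exponents are linked: the endpoint inequality \eqref{Conj} contains all the others.

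\begin{theorem}\label{Thm3}
Assume that \eqref{Conj} holds for every $f\in\Lc(\R)$. Then, for every $f\in\Lc(\R)$ and every convex $\Phi:\R\to[0,\infty)$ with $\Phi(0)=0$,
\begin{equation}\label{Major}
\int_\R\Phi\big((Mf)'\big)\,\dx\leq\int_\R\Phi(f')\,\dx.
\end{equation}
\end{theorem}

A failure of \eqref{Major} for a single $\Phi$ would therefore disprove the conjecture, which we restate.

\smallskip

\noindent{\bf Question B.} \emph{Does \eqref{Conj} hold for every $f\in BV(\R)$?}

\smallskip

\noindent{\bf Remark.} Inequality \eqref{Conj} has no room to spare even when $M$ creates a new local maximum. Let $0<\varepsilon<1/4$, $K=2/\varepsilon$ and
$$f=K\chi_{[-1,1]}+\varepsilon^{-1}\chi_{\{1-\varepsilon\leq|x|\leq1\}}.$$
Then $\var(f)=2K+4/\varepsilon$, while $Mf=K+1/\varepsilon$ inside the two spikes and $Mf(0)\geq K+1$. At $x=\pm\varepsilon$, the averages with $r\leq1$ are at most $K+\frac{1}{2(1-2\varepsilon)}$, and those with $r>1$ are at most $K$. So $Mf$ has a third peak, of height about $1/2$, and $\var(Mf)\geq\var(f)-\frac{4\varepsilon}{1-2\varepsilon}$.

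\subsection{Summary} Table \ref{Tab} collects what is now known about contractivity for finite $p$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\centering
\caption{Contractivity for $1\leq p<\infty$}
\label{Tab}
\begin{tabular}{|l|c|c|c|}
\hline
 & $d=1$ & $d\geq2$, $p=2$ & $d\geq2$, $p\neq2$\\
\hline
Heat flow & YES: \cite{CS} & YES: \cite{CS} & NO: Thm 2\\
\hline
Hardy-Littlewood & OPEN$^1$: Question B & OPEN$^2$: Question A & NO: Thm 2\\
\hline
\end{tabular}

\smallskip

{\footnotesize $^1$ The case $p=1$ implies the others (Thm 3).\quad $^2$ True up to a factor $1+O(d^{-2})$ (Thm 1).}
\end{table}

\section{Convex functionals on the line: proof of Theorem \ref{Thm3}}

We start with the shortest argument. It uses the fact that averaging commutes with the addition of a linear function.

\smallskip

Let $f\in\Lc(\R)$ be supported in $[-K,K]$. The function $Mf$ is Lipschitz, being a supremum of uniformly Lipschitz functions. Fix $t>0$, $N\geq K$ and $L=2N+K$. Let $T$ be the continuous function that vanishes outside $[-10L,2L]$, equals $t(x+10L)$ on $[-10L,L]$, and is affine on $[L,2L]$. We claim that
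\begin{equation}\label{tent}
T(x+s)+T(x-s)\leq2T(x)\ \ \ \text{for}\ |x|\leq N\ \text{and}\ s\geq0,
\end{equation}
with equality when $s\leq N+K$. If $x-s\geq-10L$, this follows from the bound $T(y)\leq t(y+10L)$ on $[-10L,\infty)$, which is an equality for $y\leq L$. If $x-s<-10L$, then $x+s>2L$ and the left-hand side vanishes.

\smallskip

For $|x|\leq N$, the supremum defining $Mf(x)$ may be restricted to radii $r\leq N+K$. Hence \eqref{tent} gives
$$M(f+T)=Mf+T\ \ \ \text{on}\ [-N,N].$$
Both $f+T$ and $M(f+T)$ vanish at infinity, so the variation of each is twice the integral of the negative part of its derivative. Also $M(f+T)(L)\geq T(L)$. Applying \eqref{Conj} to $f+T$, we obtain
$$\int_{-N}^N\big((Mf)'+t\big)_-\,\dx+T(L)\leq\tfrac12\var\big(M(f+T)\big)\leq\tfrac12\var(f+T)=\int_\R(f'+t)_-\,\dx+T(L).$$
We cancel $T(L)$ and let $N\to\infty$. This proves \eqref{Major} for $\Phi(s)=(s+t)_-$. Reflecting $f$ gives it for $\Phi(s)=(s-t)_+$, and monotone convergence extends both cases to $t=0$. Every $\Phi$ in the statement is an integral of these functions against nonnegative measures in $t\geq0$, so Tonelli's theorem concludes the proof.

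\section{Counterexamples in higher dimensions: proof of Theorem \ref{Thm2}}

For $p>1$ the mechanism is that a $p$-superharmonic function minimizes the $p$-energy among the functions lying above it, whereas $\M$ strictly increases a function wherever its Laplacian is positive.

\subsection{Preliminaries} Let $P_t$ denote $A_t$ if $\M=M$ and $e^{t\Delta}$ if $\M=H$, with $P_0$ the identity. For a Lipschitz function $f$ that is bounded above, let $Sf=\sup_{t\geq0}P_tf$, with no absolute value. The Lipschitz constant of $Sf$ is at most that of $f$. We use two standard facts.
\begin{enumerate}
\item[(i)] If $f$ is $C^2$ near $x$ and $\Delta f(x)>0$, then $Sf(x)>f(x)$, by Taylor's formula.
\item[(ii)] We have $Sf\leq\sup_{r>0}A_rf$, since the Gaussian is an average of normalized characteristic functions of centered balls.
\end{enumerate}
The next lemma allows us to work without compact support.

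\begin{lemma}\label{Lem_ext}
Let $1\leq p<\infty$, and assume that $\|\nabla\M g\|_{L^p}\leq C\|\nabla g\|_{L^p}$ for all $g\in\Lc(\R^d)$. Let $f$ be a Lipschitz function with $\lim_{|x|\to\infty}f(x)=\inf f=:\ell\in[-\infty,\infty)$. Then $\|\nabla Sf\|_{L^p}\leq C\|\nabla f\|_{L^p}$.
\end{lemma}

\begin{proof}
For $s>\ell$ let $f_s=\max\{f,s\}$. Then $f_s-s\in\Lc(\R^d)$ and $Sf_s=\M(f_s-s)+s$, so that $\|\nabla Sf_s\|_{L^p}\leq C\|\nabla f\|_{L^p}$. The functions $Sf_s$ are uniformly Lipschitz. By weak lower semicontinuity, it suffices to show that $Sf_s\to Sf$ pointwise as $s\downarrow\ell$.

If $\ell$ is finite, the convergence is uniform. If $\ell=-\infty$, fix $x$ and $s_0<f(x)$. Since $P_tf_{s_0}(x)\to s_0$ as $t\to\infty$, there is $t_0$ such that $P_tf_s(x)<f(x)$ for all $t\geq t_0$ and $s\leq s_0$. On $[0,t_0]$, the continuous functions $t\mapsto P_tf_s(x)$ decrease to $t\mapsto P_tf(x)$, and the convergence is uniform by Dini's theorem.
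\end{proof}

\subsection{The case $1\leq p<2$} Let $\sigma$ be the area of the unit sphere. For $p=1$ take $f(x)=\min\{1,\delta^{-1}(1+\delta-|x|)_+\}$, so that $\|\nabla f\|_{L^1}\to\sigma$ as $\delta\to0$. The function $\M f$ is radial, equals $1$ on the unit ball and vanishes at infinity. On $\{|x|=2\}$ it is at least the value $c>0$ taken there by $\M\chi_{B_1(0)}$. Hence $\|\nabla\M f\|_{L^1}\geq\sigma(1-c+2^{d-1}c)>\sigma$, and it suffices to take $\delta$ small.

\smallskip

For $1<p<2$ let $\gamma=(d-p)/(p-1)$ and $f(x)=\min\{1,|x|^{-\gamma}\}$. Then $\nabla f\in L^p(\R^d)$. The function $g=Sf$ is radial, equals $1$ on the unit ball, and vanishes at infinity by (ii). H\"older's inequality gives
$$1=-\int_1^\infty g'(r)\,\dr\leq\left(\int_1^\infty|g'(r)|^p\,r^{d-1}\,\dr\right)^{1/p}\left(\int_1^\infty r^{-\frac{d-1}{p-1}}\,\dr\right)^{1-1/p},$$
with equality if and only if $g=f$. Since $p<2$ we have $\gamma>d-2$, so $\Delta f>0$ for $|x|>1$, and $g\neq f$ by (i). Therefore $\|\nabla Sf\|_{L^p}>\|\nabla f\|_{L^p}$, and Lemma \ref{Lem_ext} finishes this case.

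\subsection{The case $2<p<\infty$} We perturb a strictly superharmonic function. Let
$$f_0(x)=-\log(1+|x|^2)\ \ \text{if}\ d=2,\ \ \ \ \ f_0(x)=(1+|x|^2)^{\frac{2-d}{2}}\ \ \text{if}\ d\geq3.$$
Then $\nabla f_0\in L^p(\R^d)$ and
\begin{equation}\label{Lapf0}
\Delta f_0(x)=-c_d\,(1+|x|^2)^{-\frac{d+2}{2}},\ \ \ c_d>0.
\end{equation}
Fix $x_0\neq0$ so close to the origin that the Hessian of $f_0$ at $x_0$ is negative definite. Put $e=\nabla f_0(x_0)/|\nabla f_0(x_0)|$ and $L=\Delta+(p-2)\partial_e^2$. The numbers $a=-\Delta f_0(x_0)$ and $b=-Lf_0(x_0)$ are positive.

\subsubsection*{Step 1: The profile} We construct $g\in C_c^\infty(B_1(0))$ and a point $y_0$ such that
\begin{equation}\label{profile}
Lg\leq b/2\ \ \text{in}\ \R^d\ \ \ \text{and}\ \ \ \Delta g(y_0)>a.
\end{equation}
Let $\Gamma$ be the standard fundamental solution of $L$, with $L\Gamma=-\delta_0$. It is a function of $|y-(y\cdot e)e|^2+(y\cdot e)^2/(p-1)$ with strictly negative derivative, and its second derivatives are homogeneous of degree $-d$. For $y\perp e$, $y\neq0$, we thus have
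$$\Delta\Gamma(y)=-(p-2)\,\partial_e^2\Gamma(y)=c\,|y|^{-d},\ \ \ c>0.$$
Let $\chi\in C_c^\infty(B_{3/4}(0))$ equal $1$ on $B_{1/2}(0)$. Then $L(\chi\Gamma)\leq C_0$ in the sense of distributions, for some $C_0>0$. Put $\kappa=b/(2C_0)$, and choose $y_0\perp e$ with $0<|y_0|<1/2$ and $\kappa\Delta\Gamma(y_0)>a$. A sufficiently fine mollification of $\kappa\chi\Gamma$ satisfies \eqref{profile}.

\subsubsection*{Step 2: The perturbation} For small $\varepsilon>0$ let
$$f(x)=f_0(x)+\varepsilon^2g\left(\frac{x-x_0}{\varepsilon}\right).$$
The Hessian of $f$ is bounded uniformly in $\varepsilon$, and $\nabla f=\nabla f_0+O(\varepsilon)$. Where $\nabla f\neq0$ we have
$$\Delta_pf:={\rm div}\big(|\nabla f|^{p-2}\nabla f\big)=|\nabla f|^{p-2}\left(\Delta f+(p-2)\frac{D^2f(\nabla f,\nabla f)}{|\nabla f|^2}\right).$$
On $B_{2\rho}(x_0)$ the last factor is at most $-b+b/2+o(1)$ as $\rho,\varepsilon\to0$. We may therefore fix $\rho>0$ such that, for all small $\varepsilon$,
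\begin{equation}\label{psuper}
\nabla f\neq0\ \ \text{and}\ \ \Delta_pf<0\ \ \ \text{on}\ B_{2\rho}(x_0).
\end{equation}
On the other hand, $\Delta f(x_0+\varepsilon y_0)>0$ for small $\varepsilon$. By (i), the nonnegative Lipschitz function $D=Sf-f$ is not identically zero.

\subsubsection*{Step 3: The support of $D$} We claim that $D=0$ outside $B_\rho(x_0)$ when $\varepsilon<\rho/2$ is small. By (ii), it suffices to show that $A_rf(x)\leq f(x)=f_0(x)$ for $|x-x_0|\geq\rho$ and $r>0$. If $B_r(x)$ does not meet $B_\varepsilon(x_0)$, this holds because $f_0$ is superharmonic. Otherwise $r\geq|x-x_0|/2\geq\rho/2$, and \eqref{Lapf0} gives $\Delta f_0\leq-c\,r^{-d-2}$ on $B_r(x)$, with $c>0$ independent of $x$, $r$ and $\varepsilon$. Then
$$A_rf(x)\leq f_0(x)-\frac{c}{2(d+2)}\,r^{-d}+\|g\|_{L^\infty}\,\varepsilon^{d+2}\,r^{-d}\leq f_0(x)$$
for small $\varepsilon$, as claimed.

\smallskip

Finally, the convexity of $|\cdot|^p$ and \eqref{psuper} give
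$$\int_{\R^d}\big(|\nabla Sf|^p-|\nabla f|^p\big)\,\dx\geq p\int_{\R^d}|\nabla f|^{p-2}\,\nabla f\cdot\nabla D\,\dx=-p\int_{B_{2\rho}(x_0)}D\,\Delta_pf\,\dx>0.$$
For small $\varepsilon$ the function $f$ tends to its infimum at infinity, so Lemma \ref{Lem_ext} completes the proof.

\section{The Dirichlet energy: proof of Theorem \ref{Thm1}}

We now turn to the main result. The first lemma below is the only nonlinear step, and it makes no use of the form of the averages.

\subsection{Preliminaries I - The energy of a supremum}

\begin{lemma}\label{Lem_sup}
Let $u$ be a smooth, real-valued, compactly supported function on $\R^d\times[0,R]$, and let $U(x)=\max_{0\leq r\leq R}u(x,r)$. Then
\begin{equation}\label{sup}
\E(U)\leq\E\big(u(\cdot,R)\big)+2\int_0^R\!\!\int_{\R^d}(\partial_ru)_-\,(\Delta u)_-\,\dx\,\dr,
\end{equation}
where $\Delta$ acts in the variable $x$.
\end{lemma}

\begin{proof}
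For $N\geq1$ and $0\leq k\leq N$ let $u_k=u(\cdot,kR/N)$ and $m_k=\max_{k\leq j\leq N}u_j$. These functions are Lipschitz and compactly supported. For $k<N$ put
$$w_k=m_k-m_{k+1}=(u_k-m_{k+1})_+.$$
Since $m_{k+1}\geq u_{k+1}$, we have $0\leq w_k\leq(u_k-u_{k+1})_+$. On the open set $\{w_k>0\}$ we have $m_k=u_k$, and on its complement $\nabla w_k=0$ a.e. Therefore
\begin{align*}
\E(m_k)-\E(m_{k+1})&=2\int_{\R^d}\nabla m_k\cdot\nabla w_k\,\dx-\E(w_k)\\
&\leq2\int_{\R^d}\nabla u_k\cdot\nabla w_k\,\dx=-2\int_{\R^d}w_k\,\Delta u_k\,\dx\\
&\leq2\int_{\R^d}(u_k-u_{k+1})_+\,(\Delta u_k)_-\,\dx.
\end{align*}
Summing over $k$ gives
$$\E(m_0)\leq\E\big(u(\cdot,R)\big)+2\sum_{k=0}^{N-1}\int_{\R^d}(u_k-u_{k+1})_+\,(\Delta u_k)_-\,\dx.$$
As $N\to\infty$, the right-hand side converges to that of \eqref{sup}, by the uniform continuity of $\partial_ru$ and $\Delta u$. Also $m_0\to U$ uniformly. The lemma follows from the weak lower semicontinuity of $\E$.
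\end{proof}

\subsection{Preliminaries II - Two Bessel integrals} For $n>2$ and $\nu=(n-1)/2$ let
$$j(t)=\Gamma(\nu+1)\,(2/t)^\nu J_\nu(t),$$
where $J_\nu$ is the Bessel function of the first kind. The function $j$ is even and smooth, and it satisfies
\begin{equation}\label{ODE}
j''+\frac nt\,j'+j=0,\ \ \ \ j(0)=1,\ \ \ \ j'(0)=0.
\end{equation}
Both $j(t)$ and $j'(t)$ are $O(t^{-n/2})$ as $t\to\infty$.

\begin{lemma}\label{Lem_Bessel}
For $n>2$ we have
$$\int_0^\infty j'(t)^2\,\frac{\dt}{t}=\frac1{2n}\ \ \ \text{and}\ \ \ \int_0^\infty j''(t)^2\,t\,\dt=\frac{1}{2(n-2)}.$$
\end{lemma}

\begin{proof}
Since $n>2$, all the integrals below converge and all boundary terms at infinity vanish. Note that $\int_0^\infty jj'\,\dt=-1/2$. Multiplying \eqref{ODE} by $j'$ and integrating gives the first identity.

Let $I_0=\int_0^\infty j^2\,t\,\dt$ and $I_1=\int_0^\infty(j')^2\,t\,\dt$. Multiplying \eqref{ODE} by $tj$ and by $t^2j'$, and integrating by parts, we get respectively
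$$I_0-I_1=\frac{n-1}{2}\ \ \ \text{and}\ \ \ I_0=(n-1)I_1.$$
Hence $I_0=\frac{(n-1)^2}{2(n-2)}$. Using \eqref{ODE} once more,
$$\int_0^\infty(j'')^2\,t\,\dt=\int_0^\infty\Big(j+\frac nt\,j'\Big)^2\,t\,\dt=I_0-n+\frac n2=\frac{1}{2(n-2)}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

\subsubsection{Darboux's equation} Assume first that $f\in C_c^\infty(\R^d)$ is nonnegative. Put $n=d+1$, so that $n>2$, and let $u(x,r)=A_rf(x)$, with $u(x,0)=f(x)$. Then $u$ is smooth on $\R^d\times[0,\infty)$, and it is compactly supported on each slab $\R^d\times[0,R]$. With the unitary Fourier transform $\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,\dx$, we have
\begin{equation}\label{mult}
\widehat u(\xi,r)=j(r|\xi|)\,\widehat f(\xi).
\end{equation}
Write $V=\partial_ru$. By \eqref{ODE},
\begin{equation}\label{Darboux}
\Delta u=\partial_rV+\frac nr\,V\ \ \ \text{and}\ \ \ V(x,0)=0.
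\end{equation}
Plancherel's theorem, the change of variables $t=r|\xi|$ and Lemma \ref{Lem_Bessel} give
\begin{equation}\label{Planch}
\int_0^\infty\!\!\int_{\R^d}V^2\,\dx\,\frac{\dr}{r}=\frac{\E(f)}{2n}\ \ \ \text{and}\ \ \ \int_0^\infty\!\!\int_{\R^d}(\partial_rV)^2\,\dx\ r\,\dr=\frac{\E(f)}{2(n-2)}.
\end{equation}
Since $j$ and $j'$ are bounded and vanish at infinity, dominated convergence also gives
\begin{equation}\label{tail}
\eta(R):=\E\big(u(\cdot,R)\big)+\int_{\R^d}V(x,R)^2\,\dx\to0\ \ \ \text{as}\ R\to\infty.
\end{equation}

\subsubsection{Completing the square} The product $V\Delta u$ is not a square, but by \eqref{Darboux} it becomes one after a small correction:
$$V\Delta u+\frac{r}{4n}(\partial_rV)^2=\frac nr\left(V+\frac{r}{2n}\,\partial_rV\right)^2.$$
The right-hand side is thus at least $(V\Delta u)_+$. On the set $\{V<0\}$ we have $V_-(\Delta u)_-=(V\Delta u)_+$, and elsewhere $V_-(\Delta u)_-=0$. Expanding the square, we obtain the pointwise bound
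\begin{equation}\label{square}
2\,V_-(\Delta u)_-\leq\frac{2n}{r}\,V_-^2+\partial_r\big(V_-^2\big)+\frac{r}{2n}(\partial_rV)^2.
\end{equation}

Let $U_R(x)=\max_{0\leq r\leq R}u(x,r)$, and insert \eqref{square} in Lemma \ref{Lem_sup}. The middle term integrates to $\int V_-(x,R)^2\,\dx$, because $V(x,0)=0$. Using \eqref{Planch} and $V_-^2=V^2-V_+^2$, we arrive at
\begin{align*}
\E(U_R)&\leq\eta(R)+2n\int_0^\infty\!\!\int_{\R^d}V_-^2\,\dx\,\frac{\dr}{r}+\frac1{2n}\int_0^\infty\!\!\int_{\R^d}(\partial_rV)^2\,\dx\ r\,\dr\\
&=\eta(R)+\E(f)-\B(f)+\frac{\E(f)}{4n(n-2)}.
\end{align*}
As $R\to\infty$, the functions $U_R$ increase to the bounded function $Mf$. Since $n(n-2)=d^2-1$, inequality \eqref{Main} for this $f$ follows from \eqref{tail} and lower semicontinuity.

\subsubsection{General data} Let $f\in W^{1,2}(\R^d)$. Then $|f|\in W^{1,2}(\R^d)$ and $\E(|f|)\leq\E(f)$, so we may assume that $f\geq0$. Choose nonnegative $f_k\in C_c^\infty(\R^d)$ with $f_k\to f$ in $W^{1,2}(\R^d)$. Since $M$ is sublinear and bounded on $L^2(\R^d)$, we have $Mf_k\to Mf$ in $L^2(\R^d)$. Hence $\E(Mf)\leq\liminf_{k}\E(Mf_k)$. By \eqref{mult}, the first identity in \eqref{Planch} holds for every function in $W^{1,2}(\R^d)$. Applying it to $f_k-f$ shows that $\B(f_k)\to\B(f)$. This proves \eqref{Main}, and with it the upper bound in \eqref{Best}.

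\subsubsection{The lower bound} If $d\geq3$, the function $f(x)=\min\{1,|x|^{2-d}\}$ is superharmonic, so that $Mf=f$ (see \cite{Ko} for such fixed points). Since $0<\E(f)<\infty$, Lemma \ref{Lem_ext} gives $C_d\geq1$.

\smallskip

If $d=2$, let $R>2$ and
$$f(x)=\min\left\{1,\frac{(\log(R/|x|))_+}{\log R}\right\}.$$
Then $\E(f)=2\pi/\log R$ and $\int f\,\dx\leq\pi R^2/(2\log R)$. The radial function $Mf$ equals $1$ on $\{|x|=1\}$. It is at most $1/(2\log R)$ on $\{|x|=2R\}$, since a ball centered there must have radius at least $R$ to meet $\{f>0\}$. By the Cauchy-Schwarz inequality in the radial variable,
$$\E(Mf)\geq\frac{2\pi}{\log(2R)}\left(1-\frac{1}{2\log R}\right)^2.$$
Letting $R\to\infty$ gives $C_2\geq1$, and the proof of Theorem \ref{Thm1} is complete.

\subsection{Spherical means}\label{Sec_sphere} The averages over spheres satisfy \eqref{mult} with $n=d-1$, and the argument for smooth data used nothing else about them. Let $M_{\rm sph}f(x)$ be the supremum of the averages of $f$ over the spheres centered at $x$. For $d\geq4$ and nonnegative $f\in C_c^\infty(\R^d)$ we therefore have
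$$\E(M_{\rm sph}f)\leq\left(1+\frac{1}{4(d-1)(d-3)}\right)\E(f).$$
The second integral in Lemma \ref{Lem_Bessel} diverges when $n=2$. This is why the method stops short of spheres in $\R^3$ and of intervals on the line.

\end{document}
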